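\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
\Large\bf A short proof of the vector-valued interpolation\\
inequalities at the Hermite zeros
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract:}
\begin{quote}
We give an elementary proof of K\"onig's Marcinkiewicz--Zygmund inequalities
at the Hermite zeros for polynomials with values in a Banach space $X$. The
weighted $L_p$-norm is dominated by the Gaussian quadrature sum if and only if
$X$ is a UMD-space and $1<p<4$. The opposite inequality is obtained for all
$X$ and all $1\le p\le\infty$, with an absolute constant. The proof uses no
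asymptotic expansions of Hermite functions and no summability theorems for
Hermite series.
\end{quote}

\section{Introduction and results}

By a theorem of Marcinkiewicz and Zygmund [Z, chap.~X], the $L_p$-norm of a
trigonometric polynomial of degree $n$ is comparable, for $1<p<\infty$, to the
$p$-th power mean of its values at $2n+1$ equidistant points. Versions for
vector-valued algebraic polynomials are due to K\"onig--Nielsen [KN] for the
Jacobi zeros and to K\"onig [K] for the Hermite zeros. For later work on
exponential weights see Lubinsky [L1, sect.~12], [L2]. This note gives a
simpler proof of the main result of [K], which is theorem 1 there.

Let $h_k$ be the orthonormal polynomials for $e^{-t^2}dt$, and put
$\cH_k(t)=h_k(t)e^{-t^2/2}$. For $n\in\NN$ let $N=2n+3$. Denote the zeros of
$h_{n+1}$ by $t_1>\dots>t_{n+1}$ and their Gaussian quadrature weights by
$\lambda_j$, and let $\mu_j=\lambda_je^{t_j^2}$. Given a Banach space $X$, we
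write
\[
W_m(X)=\{\,q(t)e^{-t^2/2}\ :\ q\text{ an $X$-valued polynomial of degree}\le m\,\}.
\]
The norm of $L_p(\RR;X)$ is $\|\cdot\|_p$, and $1/p+1/p'=1$. For $p=\infty$,
the quadrature sums below are read as maxima. As in [K], we call $X$ a
\underline{UMD-space} if the Hilbert transform
\[
Hg(t)=\mathrm{p.v.}\int_\RR\frac{g(s)}{t-s}\,ds
\]
is bounded on $L_p(\RR;X)$ for one, and then for every, $p\in(1,\infty)$.

\head{Theorem 1.} Let $X\ne\{0\}$ be a Banach space, and let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] The next two statements are equivalent.
 \begin{enumerate}
 \item[(1)] There is a constant $C$ such that for all $n$ and all $f\in W_n(X)$
 \begin{equation}\label{conv}
 \|f\|_p\le C\Big(\sum_{j=1}^{n+1}\mu_j\|f(t_j)\|^p\Big)^{1/p}.
 \end{equation}
 \item[(2)] $1<p<4$, and $X$ is a UMD-space.
 \end{enumerate}
\item[(b)] There is an absolute constant $c$ such that for all $n$:
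 \begin{enumerate}
 \item[(1)] If $0<\delta<1$ and $f\in W_{2n}(X)$, then
 \begin{equation}\label{bulk}
 \Big(\sum_{|t_j|\le\delta\sqrt N}\mu_j\|f(t_j)\|^p\Big)^{1/p}
 \le\frac{c}{\sqrt{1-\delta^2}}\,\|f\|_p.
 \end{equation}
 \item[(2)] If $f\in W_n(X)$, then
 \begin{equation}\label{full}
 \Big(\sum_{j=1}^{n+1}\mu_j\|f(t_j)\|^p\Big)^{1/p}\le c\,\|f\|_p.
 \end{equation}
 \end{enumerate}
\end{enumerate}

\head{Remarks.}
\begin{enumerate}
\item[(i)] In [K], inequality \eqref{full} is proved for UMD-spaces and
$p>4/3$, and conjectured for all $X$ and $p$. For scalar polynomials the full
range of $p$ is known, see [L2].

\item[(ii)] For \eqref{conv} we keep K\"onig's plan of comparing the Lagrange
formula with a weighted Hilbert transform. He transforms step functions, which
leaves an error term that has to be discretized and treated by a Schur test. We
transform Poisson kernels. The error is then given exactly by \eqref{split},
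and is dominated by the same Poisson kernels.

\item[(iii)] The proof of \eqref{bulk} in [K] rests on the Freud--Poiani
theorem on Ces\`aro means, on an $L_1$-quadrature estimate of Nevai and on the
Riesz--Thorin theorem. Here both \eqref{bulk} and \eqref{full} come from
Jensen's inequality.

\item[(iv)] For the necessity in (a), K\"onig estimates $\|\cH_n\|_p$ from
below, with a separate logarithmic bound at $p=4$. He then locates the zeros of
two consecutive Hermite polynomials accurately enough to recover the discrete
Hilbert transform. Here one weak limit gives all the conditions at once.

\item[(v)] The bounds on Hermite functions and weights, taken in [K] from
Skovgaard's Airy asymptotics, are derived below from the differential equation.
Apart from classical formulas and basic analysis, the only outside result we
use is the scalar, unweighted Hardy--Littlewood maximal theorem.
\end{enumerate}

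\section{Hermite functions, their zeros and the weights}

We write $A\lesssim B$ if $A\le cB$, and $A\sim B$ if also $B\lesssim A$. The
constants are absolute unless stated otherwise. Put
\[
u=\cH_{n+1},\quad a=\sqrt N,\quad Q(t)=N-t^2,\quad \sigma=|Q|^{-1/2},\quad
\sigma_j=\sigma(t_j),\quad L_j(t)=\frac{u(t)}{u'(t_j)(t-t_j)} .
\]
The Lagrange formula says that $f=\sum_jf(t_j)L_j$ for $f\in W_n(X)$. From
Szeg\H o [Sz, 3.4, 5.5, 15.3] we take the differential equation and the
formulas for the weights,
\begin{equation}\label{ode}
u''+Qu=0,\qquad \mu_j=\frac{2}{u'(t_j)^2}=\int_\RR L_j(t)^2\,dt ,
\end{equation}
and the Christoffel--Darboux formula. Since $u'+tu=\sqrt{2n+2}\,\cH_n$, the
latter reads
\begin{equation}\label{cd}
K(s,t):=\frac{u(s)u'(t)-u'(s)u(t)}{s-t}
=2\sum_{k=0}^n\cH_k(s)\cH_k(t)+u(s)u(t).
\end{equation}
Thus $E(t):=K(t,t)=u'(t)^2+Q(t)u(t)^2$ is nonnegative. It is even, and it
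decreases on $[0,\infty)$ because $E'=-2tu^2$. Moreover $E(0)\sim a$, since
$\cH_{2k}(0)^2=\pi^{-1/2}4^{-k}\binom{2k}{k}\sim(k+1)^{-1/2}$ and
$\cH_{2k+1}(0)=0$.

Our first lemma is known. The sum rules behind (i) can be found in Ahmed et
al.\ [ABC], and (ii) goes back to the stable interpolation of
Egerv\'ary--Tur\'an [ET], see also Jo\'o [J]. One Taylor expansion proves both.

\head{Lemma 1.}
\begin{enumerate}
\item[(i)] $Q(t_j)\ge3$, \ $|t_j|\sigma_j^3\le1/2$, \ and
$|t_j-t_k|\ge\sigma_j$ for $k\ne j$.
\item[(ii)] $\sum_jL_j(t)^2\le1$ for all $t\in\RR$.
\end{enumerate}

\head{Proof.} Differentiating $u''=-Qu$ twice at $t_j$, we get
\[
e^{-t_js-s^2/2}\prod_{k\ne j}\Big(1+\frac{s}{t_j-t_k}\Big)=L_j(t_j+s)
=1-\frac{Q(t_j)}6s^2+\frac{t_j}6s^3+O(s^4).
\]
Take logarithms and compare the coefficients of $s^2$ and $s^3$:
\[
\sum_{k\ne j}\frac1{(t_j-t_k)^2}=\frac{Q(t_j)}3-1,\qquad
\sum_{k\ne j}\frac1{(t_j-t_k)^3}=\frac{t_j}2 .
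\]
In particular $|t_j|/2\le(Q(t_j)/3)^{3/2}$, and (i) follows.

The expansion also shows $L_j'(t_j)=0$. So the polynomial
$R=e^{t^2}\sum_jL_j^2$, of degree $\le2n$, has the same value and derivative as
$e^{t^2}$ at every $t_j$. By the remainder formula for Hermite interpolation,
$e^{t^2}-R(t)$ equals $\prod_j(t-t_j)^2/(2n+2)!$ times a value of the
$(2n+2)$-nd derivative of $e^{t^2}$. This derivative is positive, which gives
(ii).\eop

On $[0,a)$ the derivative $\sigma'=t\sigma^3$ increases from $0$ to $\infty$.
Let $\tau\in(0,a)$ be the point where it equals $1$. Thus
\begin{equation}\label{tau}
|t|\le\tau\quad\Longleftrightarrow\quad Q(t)>0\ \text{ and }\ |t|\le Q(t)^{3/2},
\end{equation}
and by lemma 1 all zeros lie in $[-\tau,\tau]$. The next estimates are also
classical. We obtain them from an auxiliary function of Sonin's type, cf.\
[Sz, 7.31] and Krasikov [Kr].

\head{Lemma 2.}
\begin{enumerate}
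\item[(i)] $\sigma E=\sigma u'^2+u^2/\sigma\sim1$ on $[-\tau,\tau]$. In
particular $\mu_j=2/E(t_j)\sim\sigma_j$.
\item[(ii)] $u^2\lesssim\sigma$ on $\RR$.
\end{enumerate}

\head{Proof.} By symmetry, let $t\ge0$. On $[0,\tau]$ put
$B=\sigma E-\sigma'uu'$. As $2|uu'|\le\sigma E$ and $0\le\sigma'\le1$, we have
$\frac12\sigma E\le B\le\frac32\sigma E$. The equation $u''=-u/\sigma^2$ gives
\[
B'=-\sigma''uu',\qquad\text{hence}\qquad|B'|\le\sigma''B .
\]
So $\log B$ varies by at most $\int_0^\tau\sigma''=1$. Since
$B(0)=E(0)/a\sim1$, this proves (i), and (ii) on $[0,\tau]$.

The interval $[\tau,a]$ has length at most $Q(\tau)/\tau=\sigma(\tau)$, and on
it $u'^2\le E(\tau)\lesssim1/\sigma(\tau)$. Hence
$u^2\lesssim\sigma(\tau)\le\sigma$ there, and $|u(a)u'(a)|\lesssim1$.

On $(a,\infty)$ we have $(uu')'=u'^2-Qu^2\ge0$, so $uu'$ increases to $0$ and
$|uu'|\lesssim1$. Here $E\ge0$ means $|u|\le\sigma|u'|$. Therefore
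$u^2\le\sigma|uu'|\lesssim\sigma$.\eop

As a consequence we get a pointwise inequality of Nikolskii type.

\head{Lemma 3.} If $F\in W_n(X)$ and $|s|\le\tau$, then
$\|F(s)\|\lesssim Q(s)^{1/2}\|F\|_1$.

\head{Proof.} By \eqref{cd}, $2F(s)=\int K(s,t)F(t)\,dt$. So it is enough to
show $|K(s,t)|\lesssim Q(s)^{1/2}$. If $Q(t)\le2Q(s)$, then Cauchy--Schwarz,
lemma 2(i) and the monotonicity of $E$ give
$K(s,t)^2\le E(s)E(t)\lesssim Q(s)$. Otherwise $|t|<|s|$ and
$Q(t)/2\le s^2-t^2\le2|s|\,|s-t|$. Then lemma 2(i) and \eqref{tau} give
\[
|K(s,t)|\lesssim\Big(\frac{Q(t)}{Q(s)}\Big)^{1/4}\frac{|s|}{Q(t)}
\le\frac{|s|}{Q(s)}\le Q(s)^{1/2},
\]
as required.\eop

\section{Proof of the interpolation inequalities}

The weight $\sigma^{1/2}$ is handled by the commutator argument of Stein [S1],
which [K] uses as well. We include its proof.

\head{Lemma 4.} Let $1<p<4$. Let $T$ be an operator of norm $\le C$ on
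$L_p(\RR;X)$, given by absolutely convergent integrals
$Tg(t)=\int k(t,s)g(s)\,ds$ with $|k(t,s)|\le C/|t-s|$. Then
\[
\|\sigma^{1/2}\,Tg\|_p\le c_p\,C\,\|\sigma^{1/2}g\|_p
\]
for all $g$ supported in $[-a,a]$, where $c_p$ depends only on $p$.

\head{Proof.} Let $b=\pm a$ and $v_b(t)=|t-b|^{-1/4}$. The substitution
$s=b+r(t-b)$ gives
\[
\|v_b(t)Tg(t)-T(v_bg)(t)\|\le C\int_\RR\frac{\big||r|^{1/4}-1\big|}{|r-1|}\,
\|(v_bg)(b+r(t-b))\|\,dr .
\]
By Minkowski's inequality,
\[
\|v_bTg\|_p\le C\Big(1+\int_\RR\frac{\big||r|^{1/4}-1\big|}{|r-1|}\,
|r|^{-1/p}\,dr\Big)\|v_bg\|_p ,
\]
and the integral is finite for $1<p<4$. It remains to note that
$\sigma^{1/2}\le a^{-1/4}(v_a+v_{-a})$ on $\RR$, while
$v_{\pm a}\le(2a)^{1/4}\sigma^{1/2}$ on $[-a,a]$.\eop

\head{Proof of theorem 1.}

\medskip\noindent
(a) $(2)\Rightarrow(1)$. In this part constants may depend on $p$ and $X$.
Attach to each zero a Poisson kernel and its Hilbert transform,
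\[
P_j(t)=\frac1\pi\,\frac{\sigma_j}{(t-t_j)^2+\sigma_j^2},\qquad
HP_j(t)=\frac{t-t_j}{(t-t_j)^2+\sigma_j^2}.
\]
Multiplying $1=(t-t_j)HP_j+\pi\sigma_jP_j$ by $L_j$, we obtain
\begin{equation}\label{split}
L_j=\frac{u}{u'(t_j)}\,HP_j+\pi\sigma_jL_jP_j .
\end{equation}

Let $I_j$ be the open interval with centre $t_j$ and length $\sigma_j$, and let
$\chi_j$ be its indicator function. By lemma 1(i) these intervals are disjoint,
and on $I_j$
\[
Q\ge Q(t_j)\,(1-|t_j|\sigma_j^3-\sigma_j^4/4)\ge Q(t_j)/4 .
\]
So $I_j\subset(-a,a)$, and $\sigma\le2\sigma_j$ on $I_j$. Define
\[
Sg=\sum_jP_j\int_{I_j}g(s)\,ds .
\]
For $s\in I_j$ we have $(t-s)^2+\sigma_j^2\le2((t-t_j)^2+\sigma_j^2)$. Hence
$|HP_j(t)|\le\sqrt2/|t-s|$, and $P_j$ is at most twice a Poisson kernel centred
at $s$. The Hardy--Littlewood maximal operator $M$ dominates Poisson integrals
and is bounded on $L_{p'}(\RR)$, see [S2, chap.~I, III]. Thus for scalar
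$\varphi\ge0$
\[
\int\|Sg(t)\|\,\varphi(t)\,dt\le2\int\|g(s)\|\,M\varphi(s)\,ds
\lesssim\|g\|_p\|\varphi\|_{p'} .
\]
So $S$ is bounded on $L_p(\RR;X)$ and on $L_p(\RR)$, uniformly in $n$. Since
$X$ is a UMD-space, lemma 4 applies to $T=HS$, whose kernel is
$\sum_jHP_j(t)\chi_j(s)$.

Given $f\in W_n(X)$, put
\[
g=\sum_j\frac{f(t_j)}{\sigma_ju'(t_j)}\,\chi_j,\qquad
G=\sum_j\|f(t_j)\|\,\chi_j .
\]
The Lagrange formula, \eqref{split} and $|L_j|\le1$ give
\[
\|f(t)\|\le|u(t)|\,\|HSg(t)\|+\pi\,SG(t).
\]
By lemma 2, $|u|\lesssim\sigma^{1/2}$ and
$\sigma(t)^{1/2}\|g(t)\|\lesssim G(t)$. Therefore
\[
\|f\|_p\lesssim\|\sigma^{1/2}g\|_p+\|G\|_p\lesssim\|G\|_p
=\Big(\sum_j\sigma_j\|f(t_j)\|^p\Big)^{1/p}.
\]
As $\sigma_j\sim\mu_j$, this is \eqref{conv}.

\medskip\noindent
(b) We multiply by a squared kernel and apply a Nikolskii inequality, a device
used for quadrature sums by Lubinsky--M\'at\'e--Nevai [LMN]. With $L_j^2$ as
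the kernel, lemma 1(ii) will do the summation over the nodes.

Let $m\ge n$ and $f\in W_m(X)$. The function $F(s)=(fL_j^2)(s/\sqrt3)$ belongs
to $W_{m+2n}(X)$. Apply lemma 3 to it at $s=\sqrt3\,t_j$, with $m+2n+3$ in
place of $n$. Then $Q(s)$ is replaced by
\[
\widetilde Q=3Q(t_j)+2(m-n),
\]
and condition \eqref{tau} holds because
$|s|\le\sqrt3\,Q(t_j)^{3/2}\le\widetilde Q^{3/2}$. Using
$Q(t_j)^{1/2}\sim1/\mu_j$, we get
\[
\|f(t_j)\|\le C_j\int_\RR\|f(t)\|\,\frac{L_j(t)^2}{\mu_j}\,dt,\qquad
C_j\lesssim\Big(1+\frac{m-n}{Q(t_j)}\Big)^{1/2}.
\]
By \eqref{ode}, $L_j^2/\mu_j$ is a probability density. For $p<\infty$,
Jensen's inequality yields
\[
\mu_j\|f(t_j)\|^p\le C_j^p\int_\RR\|f(t)\|^pL_j(t)^2\,dt .
\]
If $m=n$, then $C_j\lesssim1$ for all $j$. If $m=2n$ and
$|t_j|\le\delta\sqrt N$, then $C_j\lesssim(1-\delta^2)^{-1/2}$. Summing over
$j$ and using $\sum_jL_j^2\le1$, we obtain \eqref{full} and \eqref{bulk}. For
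$p=\infty$ both are trivial.

\medskip\noindent
(a) $(1)\Rightarrow(2)$. We use weak limits of squared orthogonal polynomials,
in the spirit of M\'at\'e--Nevai--Totik [MNT]. Put $x_j=t_j/a$ and
$\rho(x)=\sqrt{1-x^2}$. The classical arcsine and semicircle laws say that,
weakly as $n\to\infty$,
\begin{equation}\label{laws}
\omega_n:=a\,u(ax)^2\,dx\ \longrightarrow\ \frac{dx}{\pi\rho(x)},\qquad
\nu_n:=\frac1{n+1}\sum_j\delta_{x_j}\ \longrightarrow\ \frac2\pi\,\rho(x)\,dx ,
\end{equation}
the limits being probability measures on $(-1,1)$.

We recall the reason. Let $J$ be the tridiagonal matrix of multiplication by
$t/a$ in the basis $(\cH_k)$, and $J_n$ its section with indices $0,\dots,n$.
The section has eigenvalues $x_j$ and unit eigenvectors
$(\sqrt{\mu_j}\,\cH_k(t_j))_k$, and $\mu_j\cH_n(t_j)^2=1/(n+1)$. So the $r$-th
moments of $\omega_n$ and $\nu_n$ are $(J^r)_{n+1,n+1}$ and $(J_n^r)_{n,n}$.
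The diagonal of $J$ vanishes, and $J_{k-1,k}=\sqrt{k/2}\,/a\to1/2$ for
$k=n+O(1)$. Hence the odd moments are zero. Counting closed walks on the line
and on the half-line, we see that the moments of order $2r$ tend to
$4^{-r}\binom{2r}{r}$ and $4^{-r}\binom{2r}{r}/(r+1)$. These are the moments of
the two compactly supported limits, and \eqref{laws} follows.

Now assume \eqref{conv}; constants may depend on $C$ and $p$. For
$\varphi\in C_c^\infty(-1,1)\otimes X$ and
$\psi\in C_c^\infty(-1,1)\otimes X^*$ put
\[
f(t)=\frac{a}{n+1}\sum_j\varphi(x_j)\frac{u(t)}{t-t_j}\ \in W_n(X),\qquad
g(t)=u(t)\,\psi(t/a).
\]
By orthogonality, $\int u(t)^2/(t-t_j)\,dt=0$. This removes the singularity
from the pairing of $f$ and $g$:
\begin{equation}\label{pair}
\int_\RR\langle f,g\rangle\,dt=\iint\Big\langle\varphi(y),
\frac{\psi(x)-\psi(y)}{x-y}\Big\rangle\,d\omega_n(x)\,d\nu_n(y).
\end{equation}
The integrand is bounded and continuous on $\RR^2$, so we may pass to the limit
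by \eqref{laws}. Since $\mathrm{p.v.}\int_{-1}^1\frac{dx}{\rho(x)(x-y)}=0$ for
$|y|<1$, and $H$ is antisymmetric, the limit is
$\frac2{\pi^2}\int_{-1}^1\langle H(\rho\varphi),\psi/\rho\rangle\,dx$.

On the other hand, $\sigma(ax)=1/(a\rho(x))$ for $|x|<1$. So lemma 2 gives
\[
\|g\|_{p'}\lesssim a^{1/2-1/p}\|\rho^{-1/2}\psi\|_{p'},\qquad
\|f(t_j)\|\sim a^{-1/2}\|(\rho^{1/2}\varphi)(x_j)\|,\qquad
\mu_j\sim\frac{a}{(n+1)\rho(x_j)} .
\]
By \eqref{conv}, with the obvious change for $p=\infty$,
\[
\|f\|_p\lesssim a^{1/p-1/2}
\Big(\int\|\rho^{1/2}\varphi\|^p\,\frac{d\nu_n}{\rho}\Big)^{1/p}.
\]
Apply H\"older's inequality to the left side of \eqref{pair}. The powers of $a$
cancel, and $n\to\infty$ gives
\[
\Big|\int_{-1}^1\langle H(\rho\varphi),\psi/\rho\rangle\,dx\Big|
\lesssim\|\rho^{1/2}\varphi\|_p\,\|\rho^{-1/2}\psi\|_{p'} .
\]
Write $\gamma=\rho\varphi$ and take the supremum over $\psi$. We find that for
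all $\gamma\in C_c^\infty(-1,1)\otimes X$
\begin{equation}\label{limit}
\|(1-x^2)^{-1/4}H\gamma\|_{L_p((-1,1);X)}
\lesssim\|(1-x^2)^{-1/4}\gamma\|_{L_p((-1,1);X)} .
\end{equation}

If $\gamma$ is a nonnegative bump times a nonzero vector, then $\|H\gamma(x)\|$
is bounded below near $x=1$. So \eqref{limit} forces $p<4$. Next, given any
$\gamma\in C_c^\infty(\RR)\otimes X$, apply \eqref{limit} to $\gamma(Rx)$. For
large $R$ this function is supported in $[-\frac12,\frac12]$, and we get
$\|H\gamma\|_{L_p((-R,R);X)}\lesssim\|\gamma\|_p$. Letting $R\to\infty$ gives
$\|H\gamma\|_p\lesssim\|\gamma\|_p$. This excludes $p=1$, because
$xH\gamma(x)\to\int\gamma$ as $x\to\infty$. By density it also shows that $X$
is a UMD-space. Theorem 1 is proved.\eop

\head{Remark.} The mean convergence theorems of [K] are not reproved here. One
step in them uses a localized form of (a), namely the necessity of the
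UMD-property for the convergence of Hermite series. With \eqref{full} available
for every space, theorem 1 itself suffices for this step. Indeed, suppose that
the partial sum operators $\Sigma_n$ of the Hermite series are uniformly
bounded on $L_p(\RR;X)$, hence also on $L_{p'}(\RR;X^*)$. For $f\in W_n(X)$ and
$g\in L_{p'}(\RR;X^*)$, Gaussian quadrature gives
$\int\langle f,g\rangle=\sum_j\mu_j\langle f(t_j),\Sigma_ng(t_j)\rangle$.
H\"older's inequality and \eqref{full} for $X^*$ and $p'$ then imply
\eqref{conv}.

\bigskip
\head{References.}
\begin{list}{}{\setlength{\leftmargin}{4em}\setlength{\labelwidth}{3.5em}
\setlength{\itemsep}{0pt}\renewcommand{\makelabel}[1]{[#1]\hfil}}
\item[ABC] S. Ahmed, M. Bruschi, F. Calogero, M.A. Olshanetsky, A.M. Perelomov;
Properties of the zeros of the classical polynomials and of the Bessel
functions, Nuovo Cimento B 49(1979), 173--199.
\item[ET] E. Egerv\'ary, P. Tur\'an; Notes on interpolation VI, Acta Math.\
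Acad.\ Sci.\ Hungar.\ 10(1959).
\item[J] I. Jo\'o; Stable interpolation on an infinite interval, Acta Math.\
Acad.\ Sci.\ Hungar.\ 25(1974), 147--157.
\item[K] H. K\"onig; Vector-valued Lagrange interpolation and mean convergence
of Hermite series, arXiv:math/9208202, 1992.
\item[KN] H. K\"onig, N.J. Nielsen; Vector-valued $L_p$-convergence of
orthogonal series and Lagrange interpolation, arXiv:math/9208201, 1992.
\item[Kr] I. Krasikov; New bounds on the Hermite polynomials, East J. Approx.\
10(2004), 355--362.
\item[L1] D.S. Lubinsky; A survey of weighted polynomial approximation with
exponential weights, Surveys in Approx.\ Theory 3(2007), arXiv:math/0701099.
\item[L2] D.S. Lubinsky; On Marcinkiewicz--Zygmund inequalities at Hermite
zeros and their Airy function cousins, in: Approximation Theory XVI, Springer,
2021.
\item[LMN] D.S. Lubinsky, A. M\'at\'e, P. Nevai; Quadrature sums involving
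$p$th powers of polynomials, SIAM J. Math.\ Anal.\ 18(1987), 531--544.
\item[MNT] A. M\'at\'e, P. Nevai, V. Totik; Necessary conditions for weighted
mean convergence of Fourier series in orthogonal polynomials, J. Approx.\
Theory 46(1986), 314--322.
\item[S1] E.M. Stein; Note on singular integrals, Proc.\ AMS 8(1957), 250--254.
\item[S2] E.M. Stein; Singular integrals and differentiability properties of
functions, Princeton Univ.\ Press, 1970.
\item[Sz] G. Szeg\H o; Orthogonal polynomials, AMS, Providence, 1959.
\item[Z] A. Zygmund; Trigonometric series, Cambridge Univ.\ Press, 1968.
\end{list}

\end{document}
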